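# Finite length and sharp rates for tame monotone iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the iterates of an averaged map of $\mathbb R^n$ with a fixed point have finite length whenever the map is semi-algebraic or, more generally, definable in an o-minimal structure. No objective function is assumed. Hence the residual is $o(1/k)$, in place of the general rate $o(1/\sqrt k)$. The result covers Douglas–Rachford splitting, ADMM and PDHG, and extends to the extragradient and optimistic gradient methods. Under a Hölder error bound we double the convergence exponent of Borwein, Li and Tam. The doubled exponent is optimal, and without definability their exponent is optimal. We also answer their question about the Douglas–Rachford method for sets defined by convex polynomials of degree $d$ in $\mathbb R^n$: for even $d$ with $d^{n-1}>2$, the worst-case asymptotic rate is exactly $k^{-1/(d^{n-1}-2)}$.

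## 1. Introduction

Let $T:\mathbb R^n\to\mathbb R^n$ be averaged, that is, $T=(1-\alpha)I+\alpha T'$ with $0<\alpha<1$ and $T'$ nonexpansive. Suppose that $T$ has a fixed point. The iterates $x_{k+1}=Tx_k$ converge to a fixed point $\bar x$, and the residuals $r_k=|x_{k+1}-x_k|$ are nonincreasing. Fejér monotonicity gives [3]
$$|x_k-\bar x|\le 2\operatorname{dist}(x_k,\operatorname{Fix}T).\tag{1}$$

### 1.1 Previous results

**General rates.** One always has $r_k=o(k^{-1/2})$ (Davis and Yin [10]). The worst-case order $k^{-1/2}$ is attained in the plane by a map depending on $k$ (Gu and Yang [14]). The extragradient and optimistic gradient methods have the same worst-case last-iterate order (Cai, Oikonomou and Zheng [8]).

**Error bounds.** Borwein, Li and Tam [6] assume that, on bounded sets,
$$\operatorname{dist}(x,\operatorname{Fix}T)\le \mu|x-Tx|^\gamma,\qquad 0<\gamma<1.\tag{2}$$
For semi-algebraic $T$ this holds with some $\gamma$. They prove
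$$|x_k-\bar x|=O\big(k^{-\gamma/(2(1-\gamma))}\big).\tag{3}$$
It follows that $r_k=O(k^{-1/(2(1-\gamma))})$, a summable bound only if $\gamma>1/2$. See [18] for the proximal point method, and [20] for a recent continuous-time version with the same exponent. For conic programs, ADMM and PDHG converge linearly under additional conditions such as strict complementarity; see Ding, Lu and Yang [11] and their references.

**Descent methods.** Finite length is classical for gradient flows and descent methods of tame functions (Łojasiewicz [19], Kurdyka [16], Attouch, Bolte and Svaiter [1, 2]), and for gradient flows of convex functions [9]. These arguments need a function that decreases at a controlled rate or has convex sublevel sets. Splitting and saddle-point iterations come with no such objective. For minimization, the descent theory gives twice the exponent in (3). Jia, Shehu and Yao [15] give that faster rate for the proximal point method under a Hölderian growth condition.

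**Douglas–Rachford.** The authors of [6] observe that (3) is not tight in their examples. For sets defined by convex polynomials they obtain an explicit rate for a damped variant, and leave an explicit rate for the classical method as an open problem. The rate $k^{-1/(d-2)}$ was known for a planar example [5].

### 1.2 New results

*Definable* means definable in a fixed o-minimal expansion of the real field. This includes all semi-algebraic objects and all objects defined using exponentials and logarithms [12, 13].

**Theorem 1.** Let $T$ be averaged and definable, with a fixed point.

(a) Every orbit has finite length: $\sum_k r_k<\infty$. Hence $r_k=o(1/k)$.

(b) If $T$ is semi-algebraic, then for each bounded set of starting points there are $C,\delta>0$ such that $r_k\le Ck^{-1-\delta}$ for all $k\ge1$.

(c) If (2) holds along an orbit, then
$$r_k=O\big(k^{-1/(1-\gamma)}\big),\qquad |x_k-\bar x|\le\sum_{j\ge k}r_j=O\big(k^{-\gamma/(1-\gamma)}\big).$$

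The resolvent of $x\mapsto \operatorname{sign}(x)|x|^{1/\gamma}$ on $\mathbb R$ attains both rates in (c). It also shows that $\delta$ in (b) must depend on $T$. Our constants depend on the operator, as they must by [14], and in (c) they may also depend on the orbit.

Theorem 1 follows from a result about monotone sets. A set $G\subset\mathbb R^n\times\mathbb R^n$ is *monotone* if $\langle x-x',v-v'\rangle\ge0$ for all $(x,v),(x',v')\in G$. Given $\kappa\ge1$, call a sequence $(x_k,v_k)\in G$ *$\kappa$-damped* if there are $\lambda_k\in[1/\kappa,\kappa]$ and $e_k\ge|v_k|$ such that
$$|x_{k+1}-x_k+\lambda_kv_k|^2+|v_{k+1}-v_k|^2+\big(e_k^2-|v_k|^2\big)\le\kappa\,(e_k^2-e_{k+1}^2).\tag{D}$$
Usually $e_k=|v_k|$. Condition (D) implies that $e_k$ is nonincreasing and that $|x_{k+1}-x_k|\le2\kappa e_k$.

**Theorem 2.** Let $G$ be monotone and definable, and consider a $\kappa$-damped sequence with $\sup_k|x_k|\le R$ and $e_0\le R$.

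(a) We have $\sum_k e_k<\infty$. Hence $e_k=o(1/k)$, and $(x_k)$ has finite length and a limit $\bar x$.

(b) If $G$ is semi-algebraic, or the structure is polynomially bounded, then $e_k\le Ck^{-1-\delta}$, where $C,\delta>0$ depend only on $G,\kappa,R$.

(c) If $|x_k-\bar x|=O(e_k^\gamma)$ with $0<\gamma<1$, then $e_k=O(k^{-1/(1-\gamma)})$.

Our third result solves the problem of [6] with the optimal exponent. Recall that a convex polynomial of degree greater than one has even degree.

**Theorem 3.** Let $\mathcal C,\mathcal D\subset\mathbb R^n$ be intersecting sets, each defined by finitely many inequalities $g_i\le0$, where the $g_i$ are convex polynomials of degree at most $d$. Suppose $d^{n-1}\ge3$. Every orbit of the Douglas–Rachford map $T=I-P_{\mathcal C}+P_{\mathcal D}(2P_{\mathcal C}-I)$ satisfies
$$|x_k-\bar x|=O\big(k^{-1/(d^{n-1}-2)}\big).$$
For all such $n$ and even $d$, there are sets and an orbit with $|x_k-\bar x|\ge c\,k^{-1/(d^{n-1}-2)}$ for some $c>0$ and all $k\ge1$.

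Finally, the error bound alone does not imply Theorem 1.

**Proposition 4.** For every $\gamma\in(0,1)$ there is a firmly nonexpansive map of $\mathbb R^2$ satisfying (2) on bounded sets, with an orbit such that $\limsup_k k^{\gamma/(2(1-\gamma))}|x_k-\bar x|>0$. If $\gamma\le1/2$, this orbit has infinite length.

**Idea of the proof.** If the residual stays nearly constant for too long, the orbit must rotate. A martingale argument detects this rotation in three points of the orbit. Condition (D) forces the rotation to be slow, so its frequency tends to zero with the residual. Triples, unlike orbits, form a definable family, so we can join them by a curve along which the frequency changes. Monotonicity then forces dissipation, because neighbouring rotations with different frequencies would otherwise drift apart.

### 1.3 Facts from o-minimality

We use the following standard facts [12, 13].

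* Sets and functions described by first-order formulas in definable data are definable. Every definable family of nonempty sets has a definable selection.
* For a definable family of functions of one real variable, the domain of each member splits into a uniformly bounded number of points and open intervals. On each interval the function is continuous and either constant or strictly monotone.
* In a polynomially bounded structure, a positive definable function is asymptotic to some $c\varepsilon^s$ as $\varepsilon\downarrow0$.

## 2. Vortices in a definable monotone set

Fix a definable monotone set $G$, numbers $\kappa\ge1$, $R>0$, $\gamma\in[0,1)$, and a point $\bar x$. For $0<\varepsilon\le1$ put
$$G_\varepsilon=\{(x,v)\in G:\ |v|\le\varepsilon,\ |x-\bar x|\le R\varepsilon^\gamma\},$$
and assume that all these sets are nonempty. Put $L=4\kappa^2$. Fix also $\theta\in(0,1)$, which will be chosen in Section 4 in terms of $n$ and $\kappa$ only. The letter $C$ denotes constants depending at most on these fixed data.

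Call a nonnegative definable function of $\varepsilon$ *admissible* if it is integrable near $0$ and is $O(\varepsilon^{\gamma-1})$ as $\varepsilon\downarrow0$. If $y$ is a definable curve with $|y(\varepsilon)-\bar x|\le R\varepsilon^\gamma$, and $0<\eta<1$, then
$$\varepsilon^{-1}|y(\varepsilon)-y(\eta\varepsilon)|\quad\text{is admissible.}\tag{4}$$
The growth bound is clear. For integrability, each coordinate $f$ of $y$ is bounded and monotone on some $(0,\varepsilon_0]$, so a change of variables gives
$$\int_s^{\varepsilon_0}|f(\varepsilon)-f(\eta\varepsilon)|\frac{d\varepsilon}\varepsilon\le2\sup|f|\log(1/\eta)\qquad(0<s<\varepsilon_0).$$

For $z=(x,v)$ and $z'=(x',v')$ write
$$q(z)=\langle x,v\rangle,\qquad B(z,z')=\langle x,v'\rangle+\langle x',v\rangle.$$
Thus $q(z-z')=q(z)+q(z')-B(z,z')$, and this is nonnegative for $z,z'\in G$.

**Definition.** For $m,N>0$, an *$(\varepsilon,m,N)$-vortex* is a triple $z^i=(x^i,v^i)\in G_\varepsilon$, $i=0,1,2$, such that for all $i,j$
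$$|x^i-x^j|\le L\varepsilon m,\qquad q(z^i-z^j)\le\frac{\varepsilon^2m^2}N,\qquad|\langle v^1-v^0,x^2-x^0\rangle|\ge\theta\varepsilon^2m.$$

One can think of a rotation with speed $\varepsilon$, period $m$ and lifetime $N$. A vortex remains a vortex when $N$ is decreased. To each vortex we attach
$$X=(x^0,x^1,x^2),\qquad V=(v^0,v^1,v^2),\qquad\sigma=\Big(\frac V\varepsilon,\frac{x^1-x^0}{\varepsilon m},\frac{x^2-x^0}{\varepsilon m}\Big).$$
Note that $|\sigma|\le C$.

**Lemma 5.** Suppose that for each $m\in[m_-,m_+]$ we are given an $(\varepsilon_m,m,N)$-vortex, where $\varepsilon/2\le\varepsilon_m\le\varepsilon$. Then
$$\log\frac{m_+}{m_-}\le C\left(\frac{m_+}N+\operatorname{Var}\sigma+\sqrt{\frac{\operatorname{Var}X\cdot\operatorname{Var}V}{\varepsilon^2N}}\right),$$
where $\operatorname{Var}$ denotes total variation on $[m_-,m_+]$, assumed finite.

*Proof.* Compare the vortices $z,\tilde z$ at scales $m$ and $\tilde m=(1+\tau)m$, where $0<\tau\le1$. Let $\Delta$ denote differences between them. Expansion gives
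$$q(\tilde z^i-z^j)+q(\tilde z^j-z^i)=q(z^i-z^j)+q(\tilde z^i-\tilde z^j)+B(\Delta z^i,\Delta z^j).$$
Both terms on the left are nonnegative. Each is therefore at most
$$E=5\varepsilon^2m^2/N+2|\Delta X||\Delta V|.$$
Consequently the quantity
$$B(\tilde z^1-\tilde z^0,z^2-z^0)=q(\tilde z^1-z^0)+q(\tilde z^0-z^2)-q(\tilde z^1-z^2)-q(\tilde z^0-z^0)\tag{5}$$
has absolute value at most $2E$. Put
$$a=\frac{\langle v^1-v^0,x^2-x^0\rangle}{\varepsilon_m^2m},\qquad b=\frac{\langle x^1-x^0,v^2-v^0\rangle}{\varepsilon_m^2m}.$$
The left side of (5) equals $\varepsilon_m\varepsilon_{\tilde m}m\,[a+(1+\tau)b+O(|\Delta\sigma|)]$. Identity (5) with $z$ in place of $\tilde z$ gives $|a+b|\le2m/N$. Since $|a|\ge\theta$ and $\tau a=(1+\tau)(a+b)-(a+(1+\tau)b)$, we obtain
$$\tau\le C_1\Big(|\Delta\sigma|+\frac mN+\frac{|\Delta X||\Delta V|}{\varepsilon^2m}\Big).$$
For the particular step $\tau=2C_1m/N$, absorb the middle term and substitute $1/m=2C_1/(N\tau)$. This yields
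$$\log(1+\tau)\le\tau\le4C_1\left(|\Delta\sigma|+\sqrt{\frac{|\Delta X||\Delta V|}{\varepsilon^2N}}\right).\tag{6}$$

Start at $m_-$ and take these steps until, at some scale $m_*$, either $\tau>1$ or the next step would pass $m_+$. In the first case $\log(m_+/m_*)\le m_+/m_*\le2C_1m_+/N$. In the second, $\log(m_+/m_*)\le\tau\le2C_1m_+/N$. Sum (6) over the steps taken and apply Cauchy–Schwarz. ∎

We apply this lemma twice: first with $\varepsilon$ fixed, then with $\varepsilon\to0$.

**Lemma 6.** Let $0<N\le S$, and let $U$ be a ball of radius $L\varepsilon S$. Let $M$ be the set of $m\in(0,S]$ for which there is an $(\varepsilon,m,N)$-vortex with all $x^i\in U$. Then
$$\int_M\frac{dm}m\le C\sqrt{S/N}.$$

*Proof.* The interval $(N,S]$ contributes at most $\log(S/N)\le\sqrt{S/N}$. On $M\cap(0,N]$, select such a vortex definably in $m$ and the parameters $\varepsilon,N,S,U$. This set splits into a uniformly bounded number of points and intervals on which every coordinate of $X,V,\sigma$ is monotone in $m$. On each interval,
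$$\operatorname{Var}\sigma\le C,\qquad\operatorname{Var}V\le C\varepsilon,\qquad\operatorname{Var}X\le C\varepsilon S.$$
Lemma 5, applied to compact subintervals, bounds its logarithmic length by $C(1+\sqrt{S/N})$. ∎

**Lemma 7.** Put $\beta=(1-\gamma)/4$. There are $K>0$ and an admissible function $\Phi$ such that, for small $\varepsilon$, every $(\varepsilon,m,N)$-vortex with $\varepsilon^{-\beta}\le m\le N/K$ satisfies $N\le\Phi(\varepsilon)$.

*Proof.* The constant $K$ is chosen below. Let $\Phi(\varepsilon)$ be the minimum of $\varepsilon^{-2}$ and the supremum of the lifetimes $N$ of these vortices, with $\sup\emptyset=0$. This function is definable. If it vanishes near $0$, we are done.

Otherwise it is positive near $0$. Select definably such a vortex, with parameters $m(\varepsilon)$ and $N(\varepsilon)\ge\Phi(\varepsilon)/2$. Both parameters tend to infinity as $\varepsilon\downarrow0$, so near $0$ they are continuous and strictly decreasing. Near $0$, the coordinates of $X,V,\sigma$ are also monotone.

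We have $m(\varepsilon/2)\ge2^{\beta/2}m(\varepsilon)$ for all small $\varepsilon$. If not, the reverse inequality would hold for all small $\varepsilon$ by o-minimality, and iterating it would contradict $m(\varepsilon)\ge\varepsilon^{-\beta}$.

Hence the vortices selected on $[\varepsilon/2,\varepsilon]$ cover all scales in $[m(\varepsilon),2^{\beta/2}m(\varepsilon)]$, and all have lifetime at least $N(\varepsilon)$. On this range,
$$\operatorname{Var}\sigma=o(1),\qquad \operatorname{Var}V\le C\varepsilon,\qquad \operatorname{Var}X\le C|X(\varepsilon)-X(\varepsilon/2)|.$$
Lemma 5 gives
$$\frac\beta2\log2\le C\left(\frac2K+o(1)+\sqrt{\frac{|X(\varepsilon)-X(\varepsilon/2)|}{\varepsilon N(\varepsilon)}}\right),$$
with $C$ independent of $K$. Choose $K$ so that $2C/K\le(\beta/4)\log2$. Then for small $\varepsilon$,
$$\Phi(\varepsilon)\le2N(\varepsilon)\le C\varepsilon^{-1}|X(\varepsilon)-X(\varepsilon/2)|.$$
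By (4), $\Phi$ is admissible. In particular $\Phi(\varepsilon)<\varepsilon^{-2}$ for small $\varepsilon$, so the truncation in its definition is inactive. ∎

## 3. A martingale lemma

Put $a_n=1/(16(n+1))$.

**Lemma 8.** There is $\delta_n>0$ with the following property. Let $v$ be a random vector in the unit ball of $\mathbb R^n$, let $\mathcal F_0\subset\dots\subset\mathcal F_J$ be a filtration, and put $u_j=\mathbb E[v\mid\mathcal F_j]$. Suppose that $|u_0|^2<a_n$ everywhere and that $\mathbb E|u_J|^2\ge1/8$. Let $W$ be the maximum of the random variables
$$|u_{j+1}-u_j|^2\quad(j<J),\qquad\mathbb E\big[\,|\langle v-u_j,u_j\rangle|\ \big|\ \mathcal F_j\big]\quad(j\le J).$$
Then $\mathbb EW\ge\delta_n$.

*Proof.* The event $\Omega=\{|u_J|^2\ge1/16\}$ has probability at least $1/16$. For $1\le i\le n+1$, let $\tau_i$ be the first $j$ with $|u_j|^2\ge ia_n$, or $J$ if there is none. On $\Omega$ each threshold is reached at a positive time, so
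$$0\le|u_{\tau_i}|^2-ia_n\le2\sqrt W.$$
For $i\le l$, optional stopping and Jensen's inequality give
$$\mathbb E|\langle u_{\tau_l}-u_{\tau_i},u_{\tau_i}\rangle|\le\mathbb E|\langle v-u_{\tau_i},u_{\tau_i}\rangle|\le\mathbb EW.$$

The Gram matrix of the $n+1$ vectors $u_{\tau_i}\in\mathbb R^n$ is singular. The matrix $(a_n\min(i,l))_{i,l}$ has determinant $a_n^{n+1}\ne0$. So the entrywise $\ell^1$ distance between the two matrices is at least some $c_n>0$. Integrating over $\Omega$ gives
$$c_n/16\le(n+1)^2\big(\mathbb EW+2\sqrt{\mathbb EW}\big),$$
which proves the lemma. ∎

## 4. Proof of Theorem 2

**Proposition 9.** There are an admissible function $\Psi$ and $\varepsilon_0>0$ such that the following holds for $\varepsilon<\varepsilon_0$. If a $\kappa$-damped sequence satisfies $(x_k,v_k)\in G_\varepsilon$ and $\varepsilon/2<e_k\le\varepsilon$ for $k_0\le k\le k_1$, then $k_1-k_0+1\le\Psi(\varepsilon)$.

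*Proof.* Put $\eta=a_n/8$ and
$$\ell(\varepsilon)=\frac1\varepsilon\,\sup_{(x,v)\in G_\varepsilon}\ \inf_{(x',v')\in G_{\eta\varepsilon}}|x-x'|.$$
Select definably a point of $G_\varepsilon$, with first component $y(\varepsilon)$, at which the infimum is at least half of the supremum. Then $\ell(\varepsilon)\le2|y(\varepsilon)-y(\eta\varepsilon)|/\varepsilon$, so $\ell$ is admissible by (4).

Put $t_k=\sum_{k_0\le i<k}\lambda_i$ and $S=t_{k_1}$. We shall show that, for a sufficiently large constant $\Lambda$ and all small $\varepsilon$, the inequality
$$S\ge\Lambda\big(\ell(\varepsilon)+\Phi(\varepsilon)+\varepsilon^{-2\beta}\big)\tag{7}$$
is impossible. This suffices, since the right side is admissible and $k_1-k_0\le\kappa S$.

Assume (7), so that in particular $S\ge\Lambda$. In Steps 1–3 the constants $C$ depend only on $\kappa$.

**Step 1: basic estimates.** For $t_k\le t<t_{k+1}$ put $x(t)=x_k/\varepsilon$ and $v(t)=v_k/\varepsilon$. Let $p$ be the piecewise linear function with $p(t_k)=x_k/\varepsilon$, and write $p'=-v+w$. Summing (D) shows that the squares of the jumps of $v$ sum to at most $\kappa$, and that
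$$\int_0^S|w|^2\le\kappa^2,\qquad\int_0^S|v|^2\ge S/4-\kappa^2.$$
Also $|v|\le1$, $|p'|\le2\kappa^2$ and $|x-p|\le2\kappa$. Put $P(t)=\int_0^tv$. If $|t-s|\le m$ and $m\ge\kappa$, then
$$|x(t)-x(s)|\le Lm,\qquad|x(t)-x(s)+P(t)-P(s)|\le5\kappa\sqrt m.\tag{8}$$

Let $Q(s,t)=\langle x(s)-x(t),v(s)-v(t)\rangle\ge0$. For $0\le l\le S$, the function $D(t)=p(t+l)-p(t)$ satisfies $|D|\le Cl$ and, almost everywhere,
$$Q(t+l,t)=-\tfrac12(|D|^2)'(t)+\langle D(t),w(t+l)-w(t)\rangle+O(1).$$
Integrating gives
$$\int_0^{S-l}Q(t+l,t)\,dt\le C(l^2+l\sqrt S+S)\le C(l^2+S).\tag{9}$$

**Step 2: a dyadic martingale.** Put $\bar m=\sqrt S+\ell(\varepsilon)/\eta$. By (7),
$$\bar m/S\le\Lambda^{-1/2}+(\eta\Lambda)^{-1},\tag{10}$$
which we may assume is at most $1/4$. Choose $m_0\in[\bar m,2\bar m)$ such that $S/m_0$ is a power of two. Put $m_j=2^{-j}m_0$, and let $J$ be the first index with $m_J\le\sqrt S/(4\kappa)$. For large $\Lambda$,
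$$m_J>\sqrt S/(8\kappa)\ge\max(\kappa,\varepsilon^{-\beta}).\tag{11}$$
Give $[0,S)$ the uniform probability measure. Let $\mathcal F_j$ be generated by its partition into intervals of length $m_j$, called the intervals of generation $j$. Put $u_j=\mathbb E[v\mid\mathcal F_j]$. We check the hypotheses of Lemma 8.

Let $I=[s,s+m_0)$ be an interval of generation $0$. Choose $(x',v')\in\varepsilon^{-1}G_{\eta\varepsilon}$ with $|x'-x(s)|\le\ell(\varepsilon)+1$. Put $h=5\kappa\sqrt{m_0}+\ell(\varepsilon)+1$. For $t\in I$, monotonicity and (8) give
$$0\le\langle v(t)-v',x(t)-x'\rangle\le-\langle v(t),P(t)-P(s)\rangle+\eta m_0+2h.$$
The last inner product is the derivative of $\frac12|P(t)-P(s)|^2$. Integrating over $I$ gives $|u_0|^2\le2\eta+4h/m_0\le7\eta<a_n$ for large $\Lambda$.

An interval of generation $J$ contains at most $2\kappa m_J$ jumps of $v$. The variance of $v$ on it is half the average of $|v(s)-v(t)|^2$. By Cauchy–Schwarz, this variance is at most $\kappa m_J$ times the sum of the squares of those jumps. Thus $\mathbb E|v-u_J|^2\le\kappa^2m_J^2/S\le1/16$, and for large $\Lambda$,
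$$\mathbb E|u_J|^2\ge\tfrac14-\kappa^2/S-\tfrac1{16}\ge\tfrac18.$$
Lemma 8 now gives $\mathbb EW\ge\delta_n$.

**Step 3: the orbit rotates.** For $s_0,s_1,s_2$ in an interval $I$ of generation $j$, put
$$\chi_j(s_0,s_1,s_2)=m_j^{-1}\,|\langle v(s_1)-v(s_0),x(s_2)-x(s_0)\rangle|\le2L.$$
Let $\omega_j$ be the random variable whose value on $I$ is the average of $\chi_j$ over $I^3$.

Fix $s_0,s_1\in I$ and put $\phi(s)=m_j^{-1}\langle v(s_1)-v(s_0),P(s)-P(s_0)\rangle$. On $I$ this function is bounded by $2$ and is $(2/m_j)$-Lipschitz. Therefore $\sup_I|\phi|^2\le8\operatorname{avg}_I|\phi|$. If $u$ is the mean of $v$ over $I$, or over either half of $I$, then $|\langle v(s_1)-v(s_0),u\rangle|\le4\sup_I|\phi|$. Using (8) and Jensen's inequality, we obtain
$$\operatorname*{avg}_{s_0,s_1\in I}|\langle v(s_1)-v(s_0),u\rangle|\le C\big(\omega_j+m_j^{-1/2}\big)^{1/2}.\tag{12}$$

Taking $u=u_j$ and moving the average over $s_0$ inside the absolute value bounds the conditional expectation in the definition of $W$. Next let $u^\pm$ be the means over the two halves of $I$. Restricting $s_0,s_1$ to opposite halves bounds $|\langle u^+-u^-,u^\pm\rangle|$ by four times the right side of (12). This in turn bounds $|u_{j+1}-u_j|^2=|u^+-u^-|^2/4$. Hence
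$$W\le C\big(\max_j\omega_j+m_J^{-1/2}\big)^{1/2}.$$
Since $\mathbb EW\ge\delta_n$, there is $\theta\in(0,1)$, depending only on $n$ and $\kappa$, such that for large $\Lambda$
$$\mathbb E\max_j\omega_j\ge3\theta.\tag{13}$$
This is our choice of $\theta$.

**Step 4: a long-lived vortex.** Let $\nu_j\in[0,\infty]$ be the supremum of
$$m_j^2\big/\max_{i,i'}Q(s_i,s_{i'})$$
over all triples in a common interval of generation $j$ with $\chi_j\ge2\theta$. Put $\nu_j=0$ if there are none. If $0<N<\nu_j$, then one of these triples, multiplied by $\varepsilon$, is an $(\varepsilon,m,N)$-vortex for every $m\in[m_j,2m_j]$. All the points $\varepsilon x(t)$ lie in one ball of radius $L\varepsilon S$, and $2m_0\le S$. Lemma 6 therefore gives
$$\#\{j:\nu_j>N\}\le C\sqrt{S/N}\qquad(0<N\le S).$$

Suppose that $\nu_j\le cS$ for all $j$, where $0<c<1$. Integrating the last estimate over $0<N<cS$ gives $\sum_j\nu_j\le C\sqrt c\,S$. By the definition of $\nu_j$,
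$$\chi_j\le2\theta+2L\,\nu_jm_j^{-2}\sum_{i<i'}Q(s_i,s_{i'}).$$
By (9) and (11), the expectation over intervals $I$ of generation $j$ of the average of $Q$ on $I^2$ is at most
$$\frac2{Sm_j}\int_0^{m_j}\!\!\int_0^{S-l}Q(t+l,t)\,dt\,dl\le\frac{Cm_j^2}S.$$
Consequently
$$\mathbb E\max_j\omega_j\le2\theta+\frac CS\sum_j\nu_j\le2\theta+C\sqrt c.$$
This contradicts (13) when $c$ is a sufficiently small constant, independent of $\Lambda$ and $\varepsilon$.

For this $c$, there is thus an $(\varepsilon,m_j,cS)$-vortex for some $j$. For large $\Lambda$, (10) and (11) give $\varepsilon^{-\beta}\le m_j\le cS/K$. Lemma 7 and (7) then yield $cS\le\Phi(\varepsilon)\le S/\Lambda$. This is false for $\Lambda>1/c$. ∎

*Proof of Theorem 2.* First, $e_k\to0$ at a rate depending only on $\kappa$ and $R$. Let $h$ be a positive integer. Among the first $\lceil R^2h^4\rceil$ blocks of $h$ steps, there is one on which $e^2$ drops by at most $h^{-4}$. If it starts at $k$, then (D) gives
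$$\Big|x_{k+h}-x_k+\Big(\sum_{i=k}^{k+h-1}\lambda_i\Big)v_k\Big|\le C,\qquad e_k^2-|v_k|^2\le\kappa h^{-4}.$$
Since the iterates are bounded by $R$, we get $e_k\le C/h$.

Now apply Proposition 9 with $\gamma=0$ and centre $0$. The sets $G_\varepsilon$ are nonempty because $e_k\to0$. For small $s$,
$$\sum_{k:\,e_k\le s}e_k\le\int_0^{2s}\#\{k:e_k\le\varepsilon<2e_k\}\,d\varepsilon\le\int_0^{2s}\Psi(\varepsilon)\,d\varepsilon<\infty.$$
A summable nonincreasing sequence is $o(1/k)$, so (a) follows.

If $\Psi(\varepsilon)=O(\varepsilon^{-\alpha})$ with $\alpha>0$, summing over dyadic levels gives $\#\{k:e_k>s\}=O(s^{-\alpha})$, and hence $e_k=O(k^{-1/\alpha})$. In a polynomially bounded structure, integrability of $\Psi$ allows some $\alpha<1$. This proves (b).

For (c), apply Proposition 9 with the given $\gamma$, with centre the limit $\bar x$, and with $R$ enlarged so that $|x_k-\bar x|\le Re_k^\gamma$ for all large $k$. Admissibility of $\Psi$ then allows $\alpha=1-\gamma$. ∎

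## 5. Algorithms, and proof of Theorem 1

**Krasnoselskii–Mann iterations.** Let $T'$ be nonexpansive and definable, with a fixed point. Let $G$ be the graph of $I-T'$. Put $v_k=x_k-T'x_k$ and $x_{k+1}=x_k-\lambda_kv_k$, where $\lambda_k$ lies in a compact subinterval of $(0,1)$. Since $I-T'$ is $\frac12$-cocoercive, we have $2\lambda_k\langle v_k,v_k-v_{k+1}\rangle\ge|v_k-v_{k+1}|^2$. Hence
$$|v_k|^2-|v_{k+1}|^2\ge(\lambda_k^{-1}-1)|v_{k+1}-v_k|^2.$$
So (D) holds with $e_k=|v_k|$. The iterates are bounded by Fejér monotonicity. Taking $\lambda_k$ constant, Theorem 2 and (1) prove **Theorem 1**. ∎

**Splitting methods.** Resolvents of definable maximal monotone operators are definable. Theorem 1 therefore applies to Douglas–Rachford splitting, forward–backward splitting and cyclic projections with definable data. It applies to ADMM through its Douglas–Rachford form. It also applies to PDHG under the usual strict step-size condition, since that iteration is firmly nonexpansive in a suitable Euclidean norm.

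In particular, on *every* semidefinite program with a KKT point, the fixed-point residuals of ADMM and PDHG are $O(k^{-1-\delta})$ for some $\delta>0$. Neither strict complementarity nor a Slater condition is needed. With exponential cones the residuals are $o(1/k)$.

**Proximal point method.** Let $x_{k+1}=x_k-\lambda_kv_{k+1}$ with $(x_k,v_k)\in G$, where the steps are bounded above and away from zero. Monotonicity gives $|v_{k+1}-v_k|^2\le|v_k|^2-|v_{k+1}|^2$, which implies (D).

**Extragradient and optimistic gradient methods.** Consider a solvable variational inequality on a closed convex definable set $Z$, with a monotone, Lipschitz, definable map $F$. Absorb the step size into $F$, and let $\rho$ be the resulting Lipschitz constant. The methods are
$$y_k=P_Z(x_k-F\hat y_k),\qquad x_{k+1}=P_Z(x_k-Fy_k).$$
The extragradient method has $\hat y_k=x_k$ and $\rho<1$. The optimistic method has $\hat y_k=y_{k-1}$ and $\rho<1/3$. The iterates are bounded by the theorems of Korpelevich and Popov [17, 21]. We verify (D) by retaining the slack in the residual estimates of [8].

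Let $G$ be the graph of $F+N_Z$, where $N_Z$ is the normal cone. Put
$$b=x_k-x_{k+1},\quad g=x_k-y_k,\quad f_{k+1}=Fx_{k+1}-Fy_k,\quad v_{k+1}=b+f_{k+1},\quad\hat f=Fx_k-F\hat y_k.$$
For $k\ge1$, the vectors $v_k-Fx_k$, $g-F\hat y_k$ and $v_{k+1}-Fx_{k+1}$ are normal to $Z$ at $x_k$, $y_k$ and $x_{k+1}$. Test them against $y_k$, $x_{k+1}$ and $x_k$ respectively, and add $\langle Fx_k-Fx_{k+1},b\rangle\ge0$. This gives
$$\langle v_k,g\rangle+\langle g+\hat f,b-g\rangle-\langle v_{k+1},b\rangle\ge0,$$
or equivalently
$$|v_k-g|^2+|b-g|^2\le|v_k|^2-|v_{k+1}|^2+|f_{k+1}|^2+2\langle\hat f,b-g\rangle.$$
We have $|f_{k+1}|\le\rho|b-g|$. Also, both $|b-v_k|$ and $|v_{k+1}-v_k|$ are at most $|v_k-g|+2|b-g|$.

For the extragradient method $\hat f=0$, so (D) holds with $\lambda_k=1$ and $e_k=|v_k|$. For the optimistic method $\hat f=f_k$. Put $e_k^2=|v_k|^2+3|f_k|^2$ and use $2\langle f_k,b-g\rangle\le2|f_k|^2+\frac12|b-g|^2$. Then
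$$e_k^2-e_{k+1}^2\ge|v_k-g|^2+\tfrac1{18}|b-g|^2+|f_k|^2,$$
and (D) holds again.

Both methods therefore have finite length and satisfy $\operatorname{dist}(0,Fx_k+N_Z(x_k))=o(1/k)$ at the last iterate. For semi-algebraic data the rate is $O(k^{-1-\delta})$.

## 6. Proof of Theorem 3

In this section $\lesssim$ denotes an inequality up to a constant, on a fixed bounded set or along a fixed orbit.

### 6.1 An error bound

The next proof follows the facial reduction pattern of Sturm [23]. The exponent $1/d^s$ was suggested by Borwein, Li and Yao [7].

**Lemma 10.** Let $g_i$ be finitely many convex polynomials of degree at most $d$ on an affine space $H$ of dimension $s\ge1$. Suppose that $Y=\{x\in H:g_i(x)\le0\ \forall i\}$ is nonempty, and put $\varphi=\max_i g_i^+$. There is a nonnegative linear combination $g$ of the $g_i$, with $g\ge0$ on $H$, such that on bounded subsets of $H$
$$\operatorname{dist}(x,Y)\lesssim\varphi(x)^{1/d^{s-1}}+g(x)^{1/d^s}\lesssim\varphi(x)^{1/d^s}.$$

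*Proof.* We use induction on $s$, noting that $\operatorname{dist}(x,Y)\lesssim\varphi(x)^{1/d^s}$ is trivial for $s=0$. Discard the constant $g_i$. If the others are simultaneously negative at some point, moving towards that point gives $\operatorname{dist}(x,Y)\lesssim\varphi(x)$, and we take $g=0$.

Otherwise, some nontrivial nonnegative combination $g$ is nonnegative on $H$ [22, Theorem 21.1]. We find a proper affine subspace $H'\supset Y$ with
$$\operatorname{dist}(x,H')\lesssim\varphi(x)+g(x)^{1/d}.\tag{14}$$

If $g\equiv0$, any $g_i$ with positive weight is both convex and concave, hence affine, and it satisfies $|g_i|\lesssim\varphi$. Take $H'=\{g_i=0\}$.

If $g\not\equiv0$, take $H'=\{g=0\}$. This convex set is affine, because a polynomial vanishing on a convex set vanishes on its affine hull. Write $x=x'+te$, where $x'$ is the projection onto $H'$, $e$ is a unit normal and $t\ge0$. The polynomial $\pi(t)=g(x'+te)$ is nondecreasing for $t\ge0$, and $\pi(1)\gtrsim1$ by compactness. Equivalence of norms on polynomials of degree at most $d$ gives, for $0<t\le1$,
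$$\pi(1)\lesssim t^{-d}\max_{[0,t]}|\pi|=t^{-d}\pi(t).$$
This proves (14).

Finally, apply the induction hypothesis at the projection $x'$ of $x$ onto $H'$, using $\varphi(x')\lesssim\varphi(x)+|x-x'|$. ∎

### 6.2 The upper bound

Put $\Delta=d^{n-1}$ and $\delta_k=|x_k-\bar x|$. By Theorem 1(c), it suffices to prove
$$\delta_k\lesssim r_k^{1/(\Delta-1)}.\tag{15}$$
We may assume that every $r_k$ is positive. We omit the index $k$ where possible.

Translate so that $P_{\mathcal C}\bar x=0\in\mathcal C\cap\mathcal D$. Put
$$y=P_{\mathcal C}x,\quad z=P_{\mathcal D}(2y-x),\quad v=y-z,\quad u=x-y,\quad u'=v-u.$$
Then $|v|=r$ and $|y|\le\delta$. The vector $u$ is normal to $\mathcal C$ at $y$, and $u'$ is normal to $\mathcal D$ at $z$. Define the closed convex cone
$$\mathcal N=\{w:\ \langle w,c\rangle\le0\le\langle w,c'\rangle\ \text{ for all }c\in\mathcal C,\ c'\in\mathcal D\}.$$
The definition of $T$ gives $\operatorname{Fix}T=(\mathcal C\cap\mathcal D)+\mathcal N$ and $\bar x\in\mathcal N$.

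We first claim that
$$\operatorname{dist}(u,\mathcal N)\lesssim r+\sqrt{r|u|}.\tag{16}$$
Let $K_{\mathcal C}$ be the polyhedral cone of those $h\in\operatorname{span}\mathcal C$ with $\langle\nabla g_i(0),h\rangle\le0$ for every constraint of $\mathcal C$ active at $0$. It contains $\mathcal C$. A constraint that does not vanish identically on $\operatorname{span}\mathcal C$ is negative somewhere on $\mathcal C$. By averaging, all such constraints are negative at one point of $\mathcal C$. For $h\in K_{\mathcal C}$, the constraint violations at $th$ are $O(t^2)$ as $t\downarrow0$. Hence $\operatorname{dist}(th,\mathcal C)\le C_ht^2$ for all $t>0$.

The numbers $\langle u,y\rangle$ and $\langle u',z\rangle$ are nonnegative, and their sum is $\langle v,u+z\rangle\lesssim r$. Therefore
$$t\langle u,h\rangle\le\langle u,y\rangle+|u|\operatorname{dist}(th,\mathcal C)\lesssim r+t^2|u|.$$
Optimizing over $t$ gives $\langle u,h\rangle\lesssim\sqrt{r|u|}$. Similarly, $\langle-u,h\rangle\lesssim r+\sqrt{r|u|}$ for each $h$ in the analogous cone $K_{\mathcal D}$. Apply Hoffman's error bound for linear inequalities to finite sets of generators of the two cones. This proves (16).

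By (1) and (16),
$$\delta\lesssim\operatorname{dist}(y,\mathcal C\cap\mathcal D)+r^{1/2}.\tag{17}$$
Let $\hat y$ be the projection of $y$ onto $H=\mathcal N^\perp\supset\mathcal C\cap\mathcal D$. For $w\in\mathcal N$ we have $|\langle w,y\rangle|\le\langle w,z-y\rangle$. Hence $|y-\hat y|\lesssim r$, and every constraint of either set is violated by $O(r)$ at $\hat y$.

If $\mathcal N$ spans a space of dimension at least two, Lemma 10 on $H$ gives $\operatorname{dist}(y,\mathcal C\cap\mathcal D)\lesssim r^{1/d^{n-2}}$. If $\mathcal N$ is $\{0\}$ or a line, the sets cannot be properly separated, so their relative interiors meet [22, Theorem 11.3]. Then $\operatorname{dist}(y,\mathcal C\cap\mathcal D)\lesssim r$ by bounded linear regularity [4]. In both cases (15) follows from (17), since $\max(2,d^{n-2})\le\Delta-1$.

It remains to treat $\mathcal N=\mathbb R_+w$ with $|w|=1$. Put $a=\langle w,z-y\rangle\in[0,r]$. Take $g$ from Lemma 10 on $H=w^\perp$, and split it as $g_{\mathcal C}+g_{\mathcal D}$ according to the two systems of constraints. Both parts vanish at $0$, so their gradients at $0$ are normal to the respective sets. The sum of these gradients is parallel to $w$, because $0$ minimizes $g$ on $H$. It follows that $\nabla g_{\mathcal C}(0)+tw\in\mathcal N$ for large $t$. Hence both gradients are parallel to $w$.

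Convexity now gives
$$g_{\mathcal D}(y)\le g_{\mathcal D}(z)+\langle\nabla g_{\mathcal D}(y),y-z\rangle\lesssim a+r\delta.$$
Since $g_{\mathcal C}(y)\le0$ and $|y-\hat y|\le a$, we get $g(\hat y)\lesssim a+r\delta$. Lemma 10 and (17) yield $\delta\lesssim r^{1/(\Delta-1)}+(a+r\delta)^{1/\Delta}$, and therefore
$$\delta\lesssim r^{1/(\Delta-1)}+a^{1/\Delta}.\tag{18}$$

*Case $\bar x=sw$ with $s>0$.* Since $0$ is a fixed point and $I-T$ is monotone,
$$0\le\langle v,x\rangle=\langle v,x-\bar x\rangle-sa.$$
Thus $a\lesssim r\delta$, and (18) gives (15).

*Case $\bar x=0$.* Telescoping gives
$$0\le\sum_{j\ge k}a_j=-\langle w,x_k\rangle\le r_k-\langle w,u_k\rangle.$$
In particular $\langle w,u\rangle\le r$. By (16),
$$|u|\le\langle w,u\rangle^++\operatorname{dist}(u,\mathcal N)\lesssim r+\sqrt{r|u|}.$$
So $|u|\lesssim r$, and therefore $\sum_{j\ge k}a_j\lesssim r_k$.

Every integer $j\in[k,k+\delta_k/(2r_k)]$ satisfies $\delta_j\ge\delta_k/2$. One of these integers satisfies $a_j\lesssim r_k^2/\delta_k$. Applying (18) at that index gives
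$$\delta_k\lesssim r_k^{1/(\Delta-1)}+(r_k^2/\delta_k)^{1/\Delta}.$$
Hence $\delta_k\lesssim r_k^{1/(\Delta-1)}+r_k^{2/(\Delta+1)}$. Since $\Delta\ge3$, this proves (15).

### 6.3 The lower bound

Let $d$ be even. We use a standard chain of inequalities (compare [7]):
$$\mathcal C=\{\xi:\xi_1=0\},\qquad\mathcal D=\{\xi:\xi_{i+1}^d\le\xi_i,\ 1\le i<n\}.$$
The intersection is $\{0\}$. Put $\Gamma_i(t)=t^{d^{n-i}}$, and suppose that $x=(s,\Gamma_2(t),\dots,\Gamma_n(t))$ with $s\ge0$ and $t>0$.

For $0<t'\le t$ put $z=\Gamma(t')$ and $\mu_n=0$, and define $\mu_{n-1},\dots,\mu_1\ge0$ recursively by
$$d\,z_i^{d-1}\mu_{i-1}=\Gamma_i(t)-z_i+\mu_i\qquad(i=n,\dots,2).$$
Then $\mu_1\ge(t-t')/(\Delta\,t'^{\,\Delta-1})$, and $\mu_1=0$ when $t'=t$. By continuity, some $t'\in(0,t)$ satisfies $\mu_1=s+z_1$. These equations are the KKT conditions for $z=P_{\mathcal D}(2P_{\mathcal C}x-x)$. Hence $Tx=(s+z_1,z_2,\dots,z_n)$ has the same form as $x$.

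The orbit is bounded, so its last coordinates $t_k$ satisfy $0<t_k-t_{k+1}\lesssim t_{k+1}^{\Delta-1}$. The mean value theorem gives $t_{k+1}^{2-\Delta}-t_k^{2-\Delta}\lesssim1$. Since $P_{\mathcal C}\bar x=0$, we conclude that $|x_k-\bar x|\ge t_k\gtrsim k^{-1/(\Delta-2)}$. This completes the proof of Theorem 3. ∎

## 7. Proof of Proposition 4

Put $p=1/\gamma-1$, $\rho_0=1$, $\rho_{j+1}=\rho_j^{1+p}/8$ and $\omega_j=\rho_j^p$. Define a continuous function $\omega$ on $(0,\infty)$ by letting it equal $\omega_j$ on $[2\rho_{j+1},\rho_j]$, be affine on $[\rho_{j+1},2\rho_{j+1}]$, and equal $1$ on $[1,\infty)$. Put
$$b(\rho)=\Big(\frac12\int_0^\rho s^3\omega'(s)^2\,ds\Big)^{1/2},\qquad A(x)=b(|x|)\frac x{|x|}+\omega(|x|)\,x^\perp,\qquad A(0)=0,$$
where $x^\perp$ is $x$ rotated by a right angle. For $\rho\le\rho_j$,
$$b(\rho)^2\le4\sum_{i\ge j}\rho_{i+1}^2\omega_i^2\le16\rho_{j+1}^2\omega_j^2.$$
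Thus $b(\rho)/\rho\to0$ as $\rho\to0$, and $b(\rho)/\rho\le\omega_j^2$ on $[\rho_j/2,\rho_j]$.

The map $A$ is continuous. Away from the origin it is locally Lipschitz and piecewise $C^1$. In the polar frame, the symmetric part of its derivative is
$$\begin{pmatrix}b'&\rho\omega'/2\\ \rho\omega'/2&b/\rho\end{pmatrix}.$$
This matrix has nonnegative diagonal and zero determinant. Integrating along segments and using continuity shows that $A$ is monotone, and hence maximal monotone. So $T=(I+A)^{-1}$ is firmly nonexpansive, with $\operatorname{Fix}T=\{0\}$. Since $|A(x)|\ge2^{-p}|x|^{1/\gamma}$ for $|x|\le1$ and $x-Tx=A(Tx)$, the bound (2) holds on bounded sets.

An orbit with $x_0\ne0$ tends to $0$ without reaching it. With $\rho=|x_{k+1}|$,
$$|x_k|^2/|x_{k+1}|^2=(1+b(\rho)/\rho)^2+\omega(\rho)^2.$$
This ratio tends to $1$, and it is at most $1+4\omega_j^2$ when $\rho\in[\rho_j/2,\rho_j]$. So there is $c>0$ such that, for large $j$, at least $c\,\omega_j^{-2}$ iterates lie in that annulus. At the last of them,
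$$|x_k|\ge\rho_j/2\gtrsim k^{-1/(2p)}=k^{-\gamma/(2(1-\gamma))}.$$
Each step ending in the annulus has length at least $\omega_j\rho_j/2$. Together these steps have length at least $c\rho_j^{1-p}/2$. The sum over $j$ diverges when $p\ge1$, that is, when $\gamma\le1/2$. ∎
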